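# Size-Change Termination of Concurrent Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The size-change principle proves termination by finding, along every infinite execution, a value that descends infinitely often in a well-founded order. For sequential programs this condition is PSPACE-complete. We study programs that create and synchronise unboundedly many threads. They are modelled by Petri nets whose tokens carry tuples of values and whose rules carry size-change graphs. We prove that size-change termination of these nets is decidable and TOWER-complete, and that the same holds for LTL model checking. If termination is required from every initial population of threads, the problem is EXPTIME-complete. Both upper bounds rest on a local criterion for the existence of zero cycles in counter systems with ordered data.

## 1 Introduction

The size-change principle of Lee, Jones and Ben-Amram [21] is a standard tool of termination analysis. It abstracts each step of a program by a graph recording that certain new values are bounded, strictly or not, by certain old ones. The program terminates if every infinite sequence of steps contains a chain of such bounds that is strict infinitely often. This condition is PSPACE-complete. The decision procedures for it, and for its extension to monotonicity constraints [1], rely on the program having a fixed finite set of variables.

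Programs that create threads or post tasks do not have this form. Their usual abstraction is a Petri net, which counts the threads in each control state and forgets their data. Termination of such models is EXPSPACE-complete [11,12]. A termination proof may, however, need the data of unboundedly many threads. For instance, consider the following rules over $\mathbb N$:

$$a(x)\to b(y)+b(z)\ \ [x\ge y,\ x\ge z],\qquad b(x)+b(x')\to a(y)\ \ [x>y].$$

The first splits a task and the second joins any two results. Without data they can alternate forever. With data they terminate, because the total weight decreases if $a(v)$ weighs $2\cdot3^v+1$ and $b(v)$ weighs $3^v$. If the bound $x\ge z$ is dropped, there is a cycle $a(1)\to b(1)+b(2)\to a(1)$.

We call such systems *size-change nets* and ask whether the size-change condition remains decidable for them. To our knowledge no decision procedure was known. The nets are well-structured [10], but this does not answer the question, since the initial values are arbitrary and rules may create arbitrary values. Termination is undecidable for infinitely branching well-structured systems in general [2], and for lossy counter machines with arbitrary initial values [23].

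We show that termination of size-change nets is decidable and TOWER-complete, with no restriction on the number of values per token. The lower bound needs only one value per token. Termination from all initial populations is EXPTIME-complete.

The technical core concerns counter systems whose states and counters are indexed by tuples of ordered values. We have to decide whether such a system has a cycle of effect zero. We relax this requirement locally: around each edge, a cycle need only be balanced up to the order type over the values of that edge. If these local cycles can be chosen so that no interval between values shrinks forever, they fit into one finite domain with wide gaps. A duality argument then produces an exact zero cycle. An induction in the style of Rackoff [25] carries the resulting bound over to nets.

The closest earlier results compare to ours as follows.

1. The models of [11,12] have no data. Ganty and Majumdar [11] allow recursive tasks and also treat fair termination, which we do not.
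2. Farzan, Kincaid and Podelski [9] prove liveness of programs with any number of threads and much more general data. Their method is a semi-algorithm.
3. Termination from a given marking is decidable for data nets [20], where each token carries one ordered value and rules may compare values. Our tokens carry tuples and our initial values are not given, but our rules only bound new values by old ones.
4. Linear equations and continuous reachability are understood for one ordered value per token [16,3]. For equality data there are algorithms for linear programs over tuples [13] and for mutual reachability [18]. Our zero-cycle theorem treats ordered tuples together with control states.

Two techniques in our proof come from work on constraint automata. Kartzow and Weidner [17] showed that a loop whose order type is noncontracting can be realised with stretched gaps, and we use a branching version of this condition. Exibard, Filiot and Khalimov [8] used exponentially spaced values to realise finite-memory strategies over $(\mathbb N,<)$.

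Several questions remain. Firstly, we do not know whether decidability survives when tasks are recursive and share variables. Secondly, our nets are scheduled arbitrarily, and it would be useful to decide termination under the assumption that every pending task is eventually run.

## 2 Termination of Nets with Size-Change Graphs

We first define size-change nets and reduce their infinite runs to cycles. We then introduce ordered counter systems and state our technical theorem on their zero cycles, whose proof occupies Section 3. The last part of this section derives the main results from it.

Let $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. TOWER is the class of problems decidable in time $\exp_{e(n)}(1)$ for an elementary function $e$. Hardness for it refers to elementary reductions [26].

### 2.1 Size-Change Nets

**Definition 1.** A *size-change net* $\mathcal N$ consists of a finite set $P$ of *places*, each with an arity, and finitely many *rules*

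$$p_1(\bar x_1)+\dots+p_a(\bar x_a)\ \to\ q_1(\bar y_1)+\dots+q_b(\bar y_b)\quad[\Phi].$$

All variables of a rule are distinct. $\Phi$ is a set of *arcs* $x\ge y$ or $x>y$, with $x$ from the left side and $y$ from the right side.

- A *token* is an expression $p(\bar v)$, where $\bar v$ is a tuple over $\mathbb N$ of the arity of $p$. A *marking* is a finite multiset of tokens.
- An *instance* of a rule is an assignment satisfying $\Phi$. It turns the two sides into markings $U$ and $V$. Its *effect* is $V-U$, and it leads from $M$ to $M-U+V$ whenever $M$ contains $U$.
- The *shape* of a marking is the vector in $\mathbb N^P$ that counts the tokens on each place. Erasing all values from $\mathcal N$ gives an ordinary Petri net, the *skeleton*, which acts on shapes.

The size $|\mathcal N|$ is the length of the description of $\mathcal N$, with arities in unary.

The systems of [21] are the nets with one token on each side of every rule. In a concurrent program, each thread is a token, and one further token holds the shared state and the shared variables. An arbitrary finite number of threads is created by a rule $g(x)\to g(y)+p(\bar z)\ [x>y]$.

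**Definition 2.** We consider three problems.

- *Termination:* given $\mathcal N$ and a shape $\mu_0$, is every run from every marking of shape $\mu_0$ finite?
- *Recurrence:* given $\mathcal N$, $\mu_0$ and a rule $r$, does some run from a marking of shape $\mu_0$ fire $r$ infinitely often?
- *Uniform termination:* given $\mathcal N$ and a set of *control places* such that every rule has exactly one control token on each side, is every run from every marking with exactly one control token finite?

A net fails to terminate exactly if one of its rules is recurrent.

Let $\mathcal N^\downarrow$ be $\mathcal N$ together with the *loss rules* $p(\bar x)\to\emptyset$ and $p(\bar x)\to p(\bar y)\ [x_i\ge y_i\text{ for all }i]$, for each place $p$. Write $M\sqsubseteq M'$ if loss rules lead from $M'$ to $M$. This means that the tokens of $M$ inject into those of $M'$, preserving places and not decreasing any value. By Higman's lemma [14], $\sqsubseteq$ is a well-quasi-order, even if the values range over an ordinal.

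If $M\sqsubseteq M'$, then $M'$ can imitate any step of $M$ by consuming the larger tokens and producing the same ones. Hence *the loss steps can be removed from any run*, leaving the initial marking and the sequence of the other rules unchanged.

**Lemma 3.** *The following are equivalent for a rule $r$ of $\mathcal N$.*

1. *Some run from a marking of shape $\mu_0$ fires $r$ infinitely often.*
2. *The same holds with values in some ordinal.*
3. *$\mathcal N^\downarrow$ has a run that starts with $r$ and leads from a marking $M$ back to $M$, and the skeleton of $\mathcal N^\downarrow$ reaches from $\mu_0$ a vector that dominates the shape of $M$.*

*Proof.* Clearly (1) implies (2). Assume (2). Among the markings at which $r$ is fired there is an $M$ and a later $M'$ with $M\sqsubseteq M'$. Loss steps from $M'$ to $M$ close a cycle. It contains finitely many values, which we map into $\mathbb N$ preserving their order. This gives (3).

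Assume (3). Let the skeleton run have length $\ell$, and let $K$ bound the values in $M$. Set all values of the initial tokens to $K+\ell$, and all values of the tokens produced in step $j$ to $K+\ell-j$. Every arc leads from an older token to a younger one, so this is a run. It ends in a marking $M'\sqsupseteq M$. Continue to $M$, repeat the cycle forever, and remove the loss steps. ∎

Termination in the sense of Definition 2 is exactly the size-change condition. To state this, take an infinite run of the skeleton in which tokens are told apart, so that each step specifies which token plays which part of the rule. Its *graph* has a node for each coordinate of each token, and contains the arcs of all fired rules.

**Proposition 4.** *$\mathcal N$ terminates from $\mu_0$ if and only if the graph of every infinite skeleton run from $\mu_0$ has a path with infinitely many strict arcs. In this case $\mathcal N$ terminates over every well-founded order.*

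*Proof.* Such a path rules out any assignment of values from a well-founded order. Suppose some graph has no such path. Then the relation "$v$ is reachable from $u$ by a path containing a strict arc" has no infinite chain. Its ordinal rank function satisfies all arcs, so there is an infinite run over an ordinal. Lemma 3 gives one over $\mathbb N$. ∎

### 2.2 Ordered Counter Systems

We next define graphs with vector weights in which both vertices and coordinates carry data. The counters of these systems may become negative.

**Definition 5.** An *ordered counter system* has finitely many *locations* and *counters*, each with an arity, and finitely many *templates*.

- A *state* $q(\bar v)$ is a location with a tuple over $\mathbb Q$. A *token* $p(\bar v)$ is a counter with a tuple over $\mathbb Q$.
- A template $t$ has a *width* $s_t$, a *source* state, a *target* state, and an *effect*, which is a finite integer combination of tokens. All values in these lie in $\{1,\dots,s_t\}$.
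- An *edge* is a pair $e=(t,A)$ with $A=\{a_1<\dots<a_{s_t}\}\subseteq\mathbb Q$. Its source, target and effect arise from those of $t$ by replacing each $i$ with $a_i$.
- A *cycle* is a nonempty closed walk, possibly repeating edges. Its effect is the sum of the effects of its edges. It is a *zero cycle* if this sum is $0$.

We use three parameters. The number $d\ge2$ bounds the number of templates, the number of counters, and the sum of the absolute values of the coefficients in each effect. The number $s$ bounds all widths and arities. The number $k$, with $1\le k\le s$, bounds the arities of the counters only.

**Theorem 6.** *Let $t_0$ be a template of an ordered counter system.*

1. *Whether some zero cycle starts with an edge of $t_0$ is decidable in time $d^{\mathrm{poly}(s)}$.*
2. *If there is such a cycle, there is one of length at most $\exp_{O(k)}(d+s)$.*

The height of the tower in (2) depends on $k$ and not on $s$. This matters below, where states will hold very many values.

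### 2.3 Termination and Recurrence of Size-Change Nets

Let $\nu=|\mathcal N^\downarrow|$. For $J\subseteq P$, a *$J$-marking* is a marking of the places in $J$. Rules act on $J$-markings, and on their shapes, by ignoring all other places.

For a nonempty finite set $\Sigma\subseteq\mathbb N^J$ we define an ordered counter system $\mathcal S(J,\Sigma)$. Its locations are the shapes in $\Sigma$, and its counters are the places outside $J$. A state is a $J$-marking with rational values and shape in $\Sigma$, written as a list of tokens sorted by place. There is an edge for each triple $(u,\iota,v)$ where $\iota$ is an instance of a rule of $\mathcal N^\downarrow$ that leads from the state $u$ to the state $v$. Its effect is the effect of $\iota$ outside $J$. The templates are the order types of these triples, so a template determines a rule and a source shape.

If each shape in $\Sigma$ has at most $b$ tokens, we may take

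$$k=\nu,\qquad s=(2b+1)\nu,\qquad d=|\Sigma|^2\,\nu\,s^s. \tag{1}$$

Zero cycles of $\mathcal S(J,\Sigma)$ correspond to sequences of instances that have total effect zero and can be fired from a $J$-marking with all shapes staying in $\Sigma$. Rational values do no harm, since finitely many of them can be mapped into $\mathbb N$ preserving order.

**Theorem 7.** *Termination and recurrence of size-change nets are TOWER-complete. Hardness holds for places of arity at most one.*

*Proof.* Hardness is shown in Appendix A. For the upper bound it suffices to decide recurrence of a rule $r$. We work in $\mathcal N^\downarrow$.

A *$J$-lasso* from $\mu\in\mathbb N^J$ is a pair $(\sigma,\gamma)$ with the following properties.

- $\sigma$ is a sequence of rules that leads from $\mu$ to some $\mu'\in\mathbb N^J$ in the skeleton restricted to $J$.
- $\gamma$ is a sequence of instances that starts with an instance of $r$ and has total effect zero on all of $P$.
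- $\gamma$ can be fired from some $J$-marking of shape at most $\mu'$.

Its length is $|\sigma|+|\gamma|$. By Lemma 3 we have to decide whether there is a $P$-lasso from $\mu_0$.

We construct numbers $1=\ell_{-1}\le\ell_0\le\ell_1\le\dots$ such that, for $|J|=i$, every vector with a $J$-lasso has one of length at most $\ell_i$. Let $(\sigma,\gamma)$ be a $J$-lasso from $\mu$. Put $B=\nu\ell_{i-1}$ and $\Sigma=\{0,\dots,B-1\}^J$. Let $\hat\gamma$ be the sequence of rules of $\gamma$. The skeleton run $\sigma\hat\gamma$ from $\mu$ ends in $\mu'$ again.

**Case 1: this run stays in $\Sigma$.** This is always so if $J=\emptyset$. Cutting out repetitions, we may assume $|\sigma|\le B^i$. The shapes along $\gamma$ are dominated by those along $\hat\gamma$, so $\gamma$ yields a zero cycle of $\mathcal S(J,\Sigma)$. By Theorem 6(2) and (1), there is a zero cycle of length at most $\exp_{O(\nu)}(B)$ that starts with the same template. It starts with the rule $r$ and the same shape, so it can replace $\gamma$.

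**Case 2: the run leaves $\Sigma$.** Let $\mu_1$ be its first vector outside $\Sigma$, with $\mu_1(p)\ge B$. It is reachable from $\mu$ in at most $B^i$ steps. The remainder of $\sigma\hat\gamma$ together with $\gamma$ is a $J$-lasso from $\mu_1$. Hence the restriction of $\mu_1$ to $J\setminus\{p\}$ has a lasso, and by induction it has a lasso $(\sigma',\gamma')$ of length at most $\ell_{i-1}$.

Each step consumes at most $\nu$ tokens. So $\sigma'$ can be fired from $\mu_1$ and leaves at least $\nu|\gamma'|$ tokens on $p$. Add to the initial marking of $\gamma'$ all tokens that $\gamma'$ consumes from $p$. Then $(\sigma',\gamma')$ is a $J$-lasso from $\mu_1$, and $\mu$ has one of length at most $B^i+\ell_{i-1}$.

Thus we may take $\ell_i=\exp_{O(\nu)}(\nu\ell_{i-1})$, and $\ell_{|P|}\le\exp_{O(\nu^2)}(1)$. Only the order of the values in a lasso matters, so they can be taken below $\nu\ell_{|P|}$. Exhaustive search therefore decides the problem in TOWER. ∎

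**Remark 8.** Model checking the sequences of rules of infinite runs against LTL is also TOWER-complete. Translate the negated formula into a Büchi automaton [28], keep its state in an extra token of arity zero, and test recurrence of the rules that enter accepting states. The formula *false* expresses termination.

**Theorem 9.** *Uniform termination of size-change nets is EXPTIME-complete.*

*Proof.* Hardness is shown in Appendix B. Let $J$ be the set of control places, and let $\Sigma$ consist of the unit vectors. We claim that uniform termination fails exactly if $\mathcal S(J,\Sigma)$ has a zero cycle starting with an instance of a rule of $\mathcal N$.

An infinite run gives a cycle as in Lemma 3. Its loss steps retain the control token, so it is a zero cycle of $\mathcal S(J,\Sigma)$. Conversely, a zero cycle can be repeated forever from the marking that consists of its first state and all tokens it consumes outside $J$. Removing the loss steps leaves an infinite run of $\mathcal N$.

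By (1), $s$ is polynomial and $d$ is exponential in $\nu$. Theorem 6(1) gives the bound. ∎

## 3 Zero Cycles of Ordered Counter Systems

The difficulty in Theorem 6 is that a zero cycle may involve arbitrarily many values, so that there is no finite system of equations to solve. We first study cycles that are balanced only relative to the values of one edge. We then define a game in which one player has to supply such cycles without ever being forced into shrinking intervals. Finally, we show that she wins exactly if there is a zero cycle.

### 3.1 Zero Cycles and Balanced Cycles

In a finite graph with integer vector weights, a *zero circulation* assigns nonnegative numbers to the edges so that inflow equals outflow at each vertex and the total weight is zero.

**Lemma 10.** *Suppose a finite strongly connected graph with integer vector weights, of description size $N$, has a zero circulation that is positive on every edge. Then it has a closed walk of weight zero and length $2^{\mathrm{poly}(N)}$ that uses every edge.*

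*Proof.* The linear system for zero circulations with all entries at least $1$ is feasible. So it has a rational solution of polynomial bit size [27]. Clear denominators and take an Euler tour of the resulting multigraph. ∎

Let $A\subseteq\mathbb Q$ be finite. The *$A$-type* of a token, state or edge is its orbit under the order automorphisms of $\mathbb Q$ that fix $A$ pointwise. It is determined by the counter, location or template, and by the order of the values relative to each other and to $A$. An integer combination of tokens is *$A$-balanced* if the coefficients within each $A$-type sum to zero.

The *link* of two edges $e=(t,A)$ and $e'=(t',A')$ consists of $t$, $t'$ and the relative order of $A$ and $A'$. We call it a link *from $t$ to $t'$*. For fixed $e$, the links from $t$ correspond to the $A$-types of edges, and there are at most $d\,2^{O(s)}$ of them.

**Definition 11.** A set $\Lambda$ of links from $t$ is *sufficient* if, for an edge $e=(t,A)$, there is a cycle through $e$ such that

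- the effect of the cycle is $A$-balanced, and
- the link of $e$ and $e'$ belongs to $\Lambda$ for every edge $e'$ of the cycle.

We call such a cycle a *witness* for $\Lambda$ at $e$.

This does not depend on the choice of $A$. Sufficient sets are nonempty, and their supersets are sufficient. Automorphisms fixing $A$ map witnesses at $e$ to witnesses at $e$.

**Lemma 12.** *Sufficiency is decidable in time polynomial in $d\,2^s$. There is an integer $D=2^{\mathrm{poly}(d2^s)}$ such that every sufficient set has a witness of length at most $D$.*

*Proof.* Form a finite graph whose edges are the $A$-types of edges given by $\Lambda$, and whose vertices are the $A$-types of their endpoints. The weight of an edge is its effect, summed over each $A$-type of tokens. The graph has size polynomial in $d\,2^s$.

A witness projects to a closed walk of weight zero through the type of $e$. Conversely, such a walk lifts step by step, starting with $e$: any state of the right type is the source of an edge of the required type. The lift ends in a state of the same $A$-type as the source of $e$. All values of that source lie in $A$, so the two states are equal and the lift is a witness.

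We search for this walk as Kosaraju and Sullivan do [19]. Repeatedly delete the edges outside the strongly connected component of the source of $e$, and the edges on which every zero circulation vanishes. This takes polynomial time by linear programming, and it deletes no edge of a walk as required. If the type of $e$ survives, the remaining graph is strongly connected, and a sum of zero circulations is positive on all its edges. Lemma 10 then gives a short walk. ∎

### 3.2 Balanced Cycles and Noncontracting Plays

An *interval* of a template $t$ is a pair $(i,j)$ with $0\le i<j\le s_t+1$. In an edge $(t,A)$ it denotes $[a_i,a_j]$, where $a_0=-\infty$ and $a_{s_t+1}=+\infty$. A link from $t$ to $t'$ determines whether a given interval of $t$ contains a given interval of $t'$, and whether the inclusion is strict.

**Definition 13.** The *balancing game* starts at $t_0$. At a template $t$, Prover chooses a sufficient set $\Lambda$ of links from $t$. Refuter chooses a link in $\Lambda$, and the play moves to its target.

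An infinite play is *contracting* if one can choose an interval of each visited template so that the links give $I_0\supseteq I_1\supseteq\dots$, with infinitely many strict inclusions. Prover wins the plays that are infinite and not contracting.

**Lemma 14.** *If some zero cycle starts with an edge of $t_0$, then Prover wins.*

*Proof.* Let $F$ be the set of edges of the cycle. Prover keeps in mind an edge $e\in F$ of the current template. She plays the set of links from $e$ to the members of $F$, for which the zero cycle is a witness. After Refuter's choice she moves to an edge of $F$ with that link. All intervals of edges in $F$ have their endpoints in one finite set, so the play is not contracting. ∎

**Lemma 15.** *The winner of the balancing game can be determined in time $d^{\mathrm{poly}(s)}$. If Prover wins, there are a finite set $X$ and a number $h\le d\,2^{\mathrm{poly}(s)}$ with the following data.*

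- *Each $x\in X$ has a template $t_x$ and a sufficient set $\Lambda_x$ of links from $t_x$. Some $x_0\in X$ has template $t_0$.*
- *Each $\lambda\in\Lambda_x$ has a successor $x\lambda\in X$ whose template is the target of $\lambda$.*
- *Each interval $I$ of $t_x$ has a rank $\rho(x,I)\in\{1,\dots,h\}$. If $I\supseteq I'$ according to $\lambda\in\Lambda_x$, then $\rho(x,I)\ge\rho(x\lambda,I')$, and this inequality is strict when the inclusion is strict.*

*Proof.* A Büchi automaton with $O(s^2)$ states recognises the contracting plays by guessing the intervals. By [24] it has an equivalent deterministic parity automaton with $2^{\mathrm{poly}(s)}$ states and $O(s^2)$ priorities. Its product with the game is a parity game in which Prover has $d\,2^{\mathrm{poly}(s)}$ positions.

Her winning region is a nested fixed point of depth $O(s^2)$ over the controllable predecessor operator [6]. She can force the next position into a set $Z$ exactly if the set of all links leading into $Z$ is sufficient. Lemma 12 evaluates this operator, which gives the time bound.

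If Prover wins, she has a positional winning strategy [6]. Let $X$ be the set of her positions that are reachable under it, and let $\Lambda_x$ be her move at $x$. Consider the graph on the pairs $(x,I)$ with an arc from $(x,I)$ to $(x\lambda,I')$ whenever $\lambda\in\Lambda_x$ gives $I\supseteq I'$. Call the arc strict if the inclusion is.

No strict arc lies on a cycle. Otherwise Refuter could reach that cycle and repeat it forever. This play would be contracting, as we may use the intervals $[-\infty,+\infty]$ on the way to the cycle. Define $\rho(x,I)$ as one plus the largest number of strict arcs on a path from $(x,I)$. It is at most $h=|X|(s+2)^2$. ∎

### 3.3 Noncontracting Plays and Wide Edges

Assume from now on that Prover wins, and fix the data of Lemma 15. We build a finite set of edges that contains, around each of its members, many copies of a witness. The next lemma tells us how many copies are needed.

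A finite set $A$ divides the line into $|A|+1$ *gaps*. A *$g$-grid* for $A$ is a set consisting of $A$ and $g$ further points in each gap.

**Lemma 16.** *For all $m,\kappa\ge1$ there is a number $g$ with $m\le g\le\exp_{O(k)}(m+\kappa+d+s)$ and the following property. Let $|A|\le s$, let $G$ be a $g$-grid for $A$, and colour the tokens with values in $G$ by $\kappa$ colours. Then $G$ contains an $m$-grid $G'$ for $A$ on which the colour of a token depends only on its $A$-type.*

*Proof.* Let $b_{l,1}<\dots<b_{l,g}$ be the points of $G$ in gap $l$, for $0\le l\le|A|$. For a $k$-subset $Z$ of $\{1,\dots,g\}$, put

$$G_Z=A\cup\{b_{l,z}: 0\le l\le|A|,\ z\in Z\}.$$

Colour $Z$ by the table of the colours of all tokens over $G_Z$, where $G_Z$ is identified with an initial segment of $\mathbb N$ by its order. There are at most $\kappa^{d(s+(s+1)k)^k}$ tables.

Every $c$-colouring of the $k$-subsets of a set of size $\exp_{O(k)}(c+m')$ has a homogeneous subset of size $m'$ [7]. So for a suitable $g$ there is a homogeneous set of size $(s+1)m+k$. Take from it consecutive blocks $Y_0<\dots<Y_{|A|}$ of size $m$, followed by $k$ spare elements. Let $G'$ consist of $A$ and the points $b_{l,z}$ with $z\in Y_l$.

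Two tokens over $G'$ of the same $A$-type use the same number $j\le k$ of points outside $A$. On $G'\setminus A$, the order of the points agrees with the order of their second indices. For each token, extend its $j$ second indices by the first $k-j$ spare elements. This gives $k$-sets $Z$ and $Z'$ such that the order isomorphism $G_Z\to G_{Z'}$ maps one token to the other. By homogeneity the tokens have the same colour. ∎

Put $E=dD$, and take $g$ from Lemma 16 for $m=sD$ and $\kappa=E(D+1)$. Let

$$R=2(g+1),\qquad n=(s+1)R^h.$$

We now consider only edges with values in $\{1,\dots,n-1\}$. In their intervals we replace $-\infty$ by $0$ and $+\infty$ by $n$. This does not change any inclusion between intervals.

**Definition 17.** Such an edge $e=(t,A)$ is *wide for* $x\in X$ if $t_x=t$ and each interval $I$ of $e$ has length at least $R^{\rho(x,I)}$. It is *wide* if it is wide for some $x$.

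The edge $e_0$ of template $t_0$ with values $a_i=iR^h$ is wide for $x_0$.

**Lemma 18.** *Let $e=(t,A)$ be wide for $x$. There is a $g$-grid $G\subseteq\{1,\dots,n-1\}$ for $A$ such that every edge $e'$ with values in $G$ whose link from $e$ lies in $\Lambda_x$ is wide.*

*Proof.* Each gap of $A$ in $[0,n]$ has some length $L\ge R$. We can therefore cut it at $g$ integers into $g+1$ *cells*, each of length at least $\lfloor L/(g+1)\rfloor\ge L/R$. These points define $G$.

Let $\lambda\in\Lambda_x$ be the link of $e$ and $e'$. We show that $e'$ is wide for $x\lambda$. Let $I'$ be an interval of $e'$, and let $I$ be the smallest interval of $e$ that contains it. If $I'=I$, then $|I'|\ge R^{\rho(x,I)}\ge R^{\rho(x\lambda,I')}$.

Otherwise the inclusion is strict. By minimality of $I$, the interval $I'$ overlaps every gap within $I$ in a segment of positive length. Its endpoints lie in $G\cup\{0,n\}$, so it contains a whole cell of each of these gaps. Hence

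$$|I'|\ge |I|/R\ge R^{\rho(x,I)-1}\ge R^{\rho(x\lambda,I')}.\qquad∎$$

A witness of length at most $D$ involves at most $m=sD$ values. An automorphism fixing $A$ therefore moves it into any given $m$-grid for $A$. By Lemmas 12 and 18, every wide edge lies on a cycle of wide edges.

### 3.4 Wide Edges and Zero Cycles

The wide edges form a finite graph. Let $K$ be the set of edges of its strongly connected component that contains $e_0$. The proof of the next proposition applies Ramsey's theorem to a dual solution. As we have no bound on its entries, we colour them by residues.

**Proposition 19.** *$K$ has a zero circulation that is positive on every edge.*

*Proof.* We use Stiemke's lemma [27]: for a real matrix $M$, either $Mz=0$ has a strictly positive solution, or some vector $yM$ is nonnegative and nonzero.

Suppose the proposition fails. Then there are real weights $y$ on tokens and $\pi$ on states such that

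$$c(e)=y\cdot\mathrm{effect}(e)+\pi(\mathrm{target}(e))-\pi(\mathrm{source}(e))$$

is nonnegative on $K$ and not identically zero on $K$. Set $y=0$ on tokens that do not occur in $K$. Scale the weights so that the maximum of $c$ on $K$ is $1$. Let it be attained at $e=(t,A)$, which is wide for some $x$.

Take the grid $G$ of Lemma 18, and give each token $z$ over $G$ the colour

$$\lfloor E\,y(z)\rfloor \bmod E(D+1).$$

Lemma 16 gives an $m$-grid $G'\subseteq G$ on which the colour depends only on the $A$-type. Let $w$ be a witness for $\Lambda_x$ at $e$, of length at most $D$ and with values in $G'$. We estimate $y\cdot\mathrm{effect}(w)$ in two ways.

All edges of $w$ are wide and $w$ passes through $e$, so $w$ lies in $K$. The weights $\pi$ cancel along a cycle. Thus $y\cdot\mathrm{effect}(w)$ is the sum of $c$ along $w$. This sum has at most $D$ terms, all in $[0,1]$, and one of them is $1$. Therefore

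$$1\le y\cdot\mathrm{effect}(w)\le D. \tag{2}$$

On the other hand, the effect of $w$ is $A$-balanced, and the absolute values of its coefficients sum to at most $dD=E$. So it is a sum of at most $E/2$ differences $z-z'$, where $z$ and $z'$ are tokens over $G'$ of the same $A$-type. Such tokens have the same colour. Hence each $y(z)-y(z')$ is within $1/E$ of a multiple of $D+1$. It follows that $y\cdot\mathrm{effect}(w)$ is within $1/2$ of a multiple of $D+1$, which contradicts (2). ∎

*Proof (of Theorem 6).* If a zero cycle starts with an edge of $t_0$, Prover wins by Lemma 14. If Prover wins, Proposition 19 and Lemma 10 give a zero cycle through $e_0$. So Lemma 15 proves (1).

The graph $K$ has at most $d\,n^s$ edges, so this cycle has length $2^{\mathrm{poly}(d n^s)}$. The numbers $D$, $m$, $\kappa$ and $h$ are bounded by towers of constant height in $d+s$. Hence $g$, $n$ and the length of the cycle are at most $\exp_{O(k)}(d+s)$. This proves (2). ∎

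## Appendix A: Lower Bound of Theorem 7

Let $N_1=1$ and $N_{i+1}=2^{N_i}$. The net below first creates at most $N_i$ tape cells on each level $i$, and then uses level $i$ to verify that level $i+1$ is complete. Such nested counting goes back to Lipton [22]. As for lossy counter machines [23], we use that an infinite run eventually stops losing value.

### A.1 Sweeping Machines

A *sweeping machine* has states $Q$, an initial state $q_0$, an alphabet $\Gamma$, a relation $\delta\subseteq Q\times\Gamma\times Q\times\Gamma$, and a partial map $\varepsilon:Q\to Q\cup\{\mathrm{stop}\}$. A *sweep* visits the cells of a finite tape from left to right, rewrites them according to $\delta$, and then applies $\varepsilon$ to the state. An *execution* is a sequence of sweeps that starts in $q_0$ and ends with stop. We only use machines whose first sweep ignores and overwrites the tape.

A sweep can guess and verify one step of a Turing machine. It is therefore TOWER-hard to decide, given a machine $\mathcal M$ and $n$ in unary, whether $\mathcal M$ has an execution on a tape of length $N_n$ [26].

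Level $n$ runs $\mathcal M$. Each level $i<n$ runs a binary counter: its first sweep writes the number $1$, each later sweep adds $1$, and it stops on overflow. On a tape of length $N$ this takes exactly $2^N$ sweeps. We write $\delta_i$ and $\varepsilon_i$ for the transitions of the machine on level $i$.

### A.2 The Net

A *cell* of level $i$ is a token $\mathsf{cell}_{i,\sigma}(x)$, with letter $\sigma$ and position $x$. Between sweeps, the control of level $i$ is a token $\mathsf{idle}_{i,q}$ of arity zero. During a sweep, the control and the most recently visited cell form one token $\mathsf{hold}_{i,q,\sigma}(x)$.

There is also exactly one *baton*, a token of arity one. We write $b:U\to b':V$ for the rule $b(f)+U\to b'(f')+V$ with the arc $f>f'$. We also leave implicit the arcs $x\ge x'$ and $y\ge y'$ whenever both variables occur.

**Initialisation.** This is the usual weak doubling gadget [15]. It uses baton places $\alpha_i,\beta_i$ and places $u_i,v_i$ of arity zero. Fix a letter $\sigma_i$ for each level. For $1\le i\le n$ we have the rules

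$$\beta_i:u_{i-1}\to\alpha_i:\mathsf{cell}_{i,\sigma_i}(y),\qquad \alpha_i:u_i\to\alpha_i:v_i+v_i,\qquad \beta_i:v_i\to\beta_i:u_i.$$

The baton may also move from $\alpha_i$ to $\beta_i$, from $\beta_i$ to $\beta_{i+1}$ if $i<n$, and from $\beta_n$ to $\mathsf{last}_1$, each time with the arc $f>f'$. The shape $\mu_0$ has the baton on $\beta_1$ and one token on each of $u_0,\dots,u_n$ and on each $\mathsf{idle}_{i,q_0}$.

Each stay on $\alpha_i$ consumes a token of $u_{i-1}$, creates one cell, and at most doubles the number of tokens on $u_i$ and $v_i$ together. By induction, at most $N_i$ cells are created on level $i$. All these bounds can be attained in one run, with pairwise distinct positions.

**Simulation.** A baton on $\mathsf{more}_i$ or $\mathsf{last}_i$ orders one visit on level $i$, and $\mathsf{last}_i$ makes it the final visit of the sweep. For $1\le i\le n$, $b\in\{\mathsf{more},\mathsf{last}\}$, $(q,\sigma,q',\sigma')\in\delta_i$ and every letter $\tau$, the *visit rules* are

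$$b_i:\mathsf{idle}_{i,q}+\mathsf{cell}_{i,\sigma}(y)\to \hat b_i:\mathsf{hold}_{i,q',\sigma'}(y'),$$

$$b_i:\mathsf{hold}_{i,q,\tau}(x)+\mathsf{cell}_{i,\sigma}(y)\to \hat b_i:\mathsf{cell}_{i,\tau}(x')+\mathsf{hold}_{i,q',\sigma'}(y')\quad[y>x'].$$

For all states $q$ and letters $\tau$, a sweep is finished by

$$\widehat{\mathsf{last}}_i:\mathsf{hold}_{i,q,\tau}(x)\to\mathsf{more}_{i+1}:\mathsf{cell}_{i,\tau}(x')+\mathsf{idle}_{i,\varepsilon_i(q)}\qquad\text{if }\varepsilon_i(q)\text{ is a state},$$

$$\widehat{\mathsf{last}}_i:\mathsf{hold}_{i,q,\tau}(x)\to\mathsf{last}_{i+1}:\mathsf{cell}_{i,\tau}(x')+\mathsf{idle}_{i,q_0}\qquad\text{if }\varepsilon_i(q)=\mathrm{stop}.$$

From $\widehat{\mathsf{more}}_i$ and from $\mathsf{more}_{n+1}$, the baton returns to $\mathsf{last}_1$ with the arc $f>f'$. Finally, the *restart rule* $\mathsf{last}_{n+1}(f)\to\mathsf{last}_1(f')$ has no arc. The net has polynomial size.

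### A.3 Correctness

Suppose $\mathcal M$ has an execution on a tape of length $N_n$. Create $N_i$ cells with distinct positions on each level, never lower a position, and visit the cells in increasing order. If the baton gets a large enough value initially and at each restart, the execution can be repeated forever.

Conversely, take an infinite run. It restarts infinitely often, since every other rule decreases the baton. After the initialisation, cells are neither created nor destroyed and their positions never increase. So the positions are eventually constant. Consider the segment between two consecutive restarts after that time.

The baton reaches $\mathsf{last}_{n+1}$ only after the levels $1,\dots,n$ have stopped in turn. Hence all levels are idle in their initial states at the start of the segment. Within the segment, the arc $y>x'$ says $y>x$. Thus each sweep visits cells in strictly increasing order of position.

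We show by induction that each sweep on level $i$ in this segment consists of exactly $N_i$ visits. This holds for $i=1$, as the baton is never on $\mathsf{more}_1$. Suppose it holds for $i$. Level $i$ has at most $N_i$ cells, so each sweep visits all of them, always in the same order. Hence level $i$ faithfully runs its machine on a tape of length $N_i$. If $i<n$, each of its executions has exactly $N_{i+1}$ sweeps. Each of these orders one visit on level $i+1$, and only the last ends the sweep there. This completes the induction.

The segment therefore contains an execution of $\mathcal M$ on a tape of length $N_n$. So such an execution exists if and only if the net does not terminate, and this holds if and only if the restart rule is recurrent. Both problems are TOWER-hard, since TOWER is closed under complement. ∎

## Appendix B: Lower Bound of Theorem 9

We reduce from acceptance by an alternating Turing machine in polynomial space [4]. Let $w_1\dots w_m$ be the initial tape, which the head never leaves. A configuration $(q,i,u)$ consists of a state, a head position and a tape.

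We describe the machine by *clauses*. A clause has a premise $(q,i,\sigma)$ and $a\in\{1,2\}$ moves $(q_l,i_l,\sigma_l)$. It says that $(q,i,u)$ with $u_i=\sigma$ is accepting if all the configurations $(q_l,i_l,u[i:=\sigma_l])$ are. The accepting configurations are those derived by clauses from configurations in the state $q_{\mathrm{acc}}$.

The net has tokens $G(z,f)$ and $C_{q,i}(z,f,\bar x)$, where $\bar x$ has an entry $x_{j,\tau}$ for each position $j$ and letter $\tau$. We call $z$ the *level* and $f$ the *fuel*. A token $C_{q,i}(z,f,\bar x)$ *represents* the configurations $(q,i,u)$ with $x_{j,u_j}\ge z$ for all $j$. A control token of arity zero is added to both sides of every rule, and we ignore it. There are three kinds of rules.

- *Axiom rules*, one for each $i$: $G(z,f)\to G(z',f')+C_{q_{\mathrm{acc}},i}(z'',f'',\bar x)$.
- *Clause rules*, one for each clause: $\sum_{l\le a}C_{q_l,i_l}(z^l,f^l,\bar x^l)\to C_{q,i}(z',f',\bar x')$. The arcs are $x^l_{i,\sigma_l}\ge z'$, $x^l_{j,\tau}\ge x'_{j,\tau}$ for $j\ne i$, and $z^1>x'_{i,\tau}$ for $\tau\ne\sigma$.
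- The *goal rule*: $C_{q_0,1}(z,f,\bar x)\to G(z',f')$, with the arcs $x_{j,w_j}\ge z'$ for all $j$.

In addition, every rule has an arc $\ge$ from each level on the left to each level on the right. Every rule except the goal rule has an arc $>$ from each fuel on the left to each fuel on the right.

Suppose the machine accepts. Give all tokens level $1$, and encode a tape $u$ by $x_{j,\tau}=1$ if $u_j=\tau$ and $x_{j,\tau}=0$ otherwise. From $G(1,f)$ with $f$ large, produce the leaves of an accepting computation tree and combine them by clause rules. The goal rule then produces $G(1,f)$ again. Hence there is an infinite run.

Conversely, take an infinite run. Levels are bounded by the largest initial level. Let $H$ be the largest level at which infinitely many tokens are produced. After discarding a prefix of the run, no token of a level above $H$ is consumed. Call a step an *$H$-step* if it produces a token of level $H$. There are infinitely many $H$-steps, and they consume only tokens of level $H$.

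Infinitely many $H$-steps are goal steps. Otherwise, from some time on, the multiset of the fuels of the level-$H$ tokens would never increase and would decrease at each $H$-step in the multiset order. This order is well-founded [5].

Trace the token consumed by a goal step back through the clause steps. This gives a finite tree whose leaves were produced by axiom steps or were present at the start. The trees of distinct goal steps are disjoint. So some goal $H$-step has a tree in which all leaves come from axiom steps. Every token in this tree has level $H$.

We show by induction that these tokens represent only accepting configurations. This is clear for the leaves. Let $(q,i,u)$ be represented by the output of a clause step. The arcs $z^1>x'_{i,\tau}$ force $u_i=\sigma$. The other arcs show that the $l$-th input represents $(q_l,i_l,u[i:=\sigma_l])$. So $(q,i,u)$ is accepting.

By the arcs of the goal rule, the root represents the initial configuration, so the machine accepts. Thus uniform termination fails exactly if the machine accepts, and the problem is EXPTIME-hard. ∎
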